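# Sharp representation theorems for algebras of partial functions with antidomain and range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the representation theorem of Hirsch, Jackson and Mikulás in three ways. We extend the finite axiomatisation to Menger's *opposite* operation. We extend the treatment of maximal iterate from finite to countable algebras, and show that countability cannot be dropped. Finally, we obtain representations of optimal size. For composition, antidomain and range, an $n$-element algebra needs only $n-1$ points, where the previous bound was $n^{n+1}$. With intersection, the worst case is $(n/2e)^{n/2}e^{\sqrt{n/2}}$ up to a polynomial factor, where the previous bound was doubly exponential.

## 1. Previous results and new results

We use the following operations on partial functions on a base set.

- The composite $s;t$, written $st$, applies $s$ first.
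- $D(s)$, $R(s)$, $A(s)$ and $\mathrm{Fix}(s)$ are the identity maps on the domain, the range, the complement of the domain, and the fixed points of $s$.
- $s\wedge t$ is intersection, and $s\sqcup t=s\cup A(s)t$ is preferential union.
- $s^\uparrow=\bigcup_{k\ge0}s^kA(s)$ is the maximal iterate.
- $s^\circ=\{(y,x): x\text{ is the only point with }s(x)=y\}$ is the opposite.

A *signature* $\tau$ is a set of these operations that contains $;,D,R$, and contains $A$ if it contains $\sqcup$ or $\uparrow$. Since $D=AA$, this covers the signatures of the main theorem of [HJM]. A $\tau$-algebra is *representable* if it is isomorphic to an algebra of partial functions. Let $b_\tau(n)$ be the least $b$ such that every representable $\tau$-algebra with at most $n$ elements has a representation on at most $b$ points.

### Best previous results

1. The main theorem of Hirsch, Jackson and Mikulás [HJM, Theorem 4.1] finitely axiomatises representability for $\{;,A,R\}$ and $\{;,\wedge,A,R\}$, with or without $\sqcup$. The class with $\wedge$ is a variety. The theorem treats $\uparrow$ only for finite algebras, and does not treat opposite. The corresponding results without antidomain are due to Schein [S] and Jackson and Stokes [JS].
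2. For signatures without intersection or opposite, [HJM, Theorem 6.3] gives the bound $b_\tau(n)\le n^{n+1}$.
3. McLean and Mikulás [MM] solved the problem left open in [HJM]. They proved the finite representation property for $\{;,\wedge,D,R\}$ and its expansions by the other operations above, with a doubly exponential bound on $b_\tau(n)$.

I know of no later improvement of these bounds and no superpolynomial lower bound. Nor do I know an axiomatisation of these signatures with opposite, or of their countably infinite algebras with $\uparrow$. This account of the literature is from memory.

### New results

The finite list of quasi-equations $\mathrm{Ax}(\tau)$ and the infinitary rules $(\Omega)$ and $(\omega)$ are given in Section 2.

**Theorem 1.**

**(a)** If $\uparrow\notin\tau$, a $\tau$-algebra is representable if and only if it satisfies $\mathrm{Ax}(\tau)$. If also $A,\wedge\in\tau$, the representable algebras form a finitely based variety.

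**(b)** If $\uparrow\in\tau$, a countable $\tau$-algebra is representable if and only if it satisfies $\mathrm{Ax}(\tau)$ and $(\Omega)$. If $\wedge\in\tau$ or the algebra is finite, the scheme $(\Omega)$ can be replaced by the single rule $(\omega)$.

**(c)** If $\uparrow\in\tau$, there is a nonrepresentable $\tau$-algebra all of whose countable subalgebras are representable. Hence no set of $L_{\omega_1\omega}$-sentences defines the representable $\tau$-algebras.

The new content is (a) for signatures with opposite, (b) for infinite algebras, and (c).

Put
$$\Phi(n)=\Big(\frac n{2e}\Big)^{n/2}e^{\sqrt{n/2}},$$
and write $f\approx g$ when $|\ln f-\ln g|=O(\log n)$.

**Theorem 2.** For every signature, $b_\tau(n)\le n^{O(1)}\Phi(n)$. Moreover, $b_\tau(n)$ has the following growth.

| $\tau$ contains | $\sqcup,\uparrow\notin\tau$ | $\sqcup\in\tau$ |
|---|---|---|
| none of $\wedge,\mathrm{Fix},{}^\circ$ | $\Theta(n)$ | $\Theta(n)$ |
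| $\mathrm{Fix}$, but neither $\wedge$ nor ${}^\circ$ | $\approx 3^{n/6}$ | $2^{\Theta(\sqrt n)}$ |
| $\wedge$ | $\approx\Phi(n)$ | $2^{\Theta(\sqrt n\log n)}$ |

In the first row $b_\tau(n)\le 2n-1$. If also $A\in\tau$, then $b_\tau(n)\le n-1$, with equality whenever $n-1$ is prime.

### Method and credit

We pass to a category of germs and then construct actions of that category. The germs are essentially the ultrasubsets of [HJM], and their categorical structure appears in McLean's duality [M]. The main new step replaces Schein's construction by small subactions of cofree actions.

The treatment of iteration adapts the Rasiowa–Sikorski method and the infinitary rules used in dynamic algebra and dynamic logic by Kozen and Goldblatt. Part (c) is analogous to the nonrepresentable dynamic algebras of Kozen and of Reiterman and Trnková.

## 2. The axioms

Let $S$ be a $\tau$-algebra. The letters $\alpha,\beta,\gamma,\delta$ range over $E=\{D(s):s\in S\}$. Write $s\le t$ for $s=D(s)t$. The list $\mathrm{Ax}(\tau)$ consists of those groups below whose operations belong to $\tau$.

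**(D)** Composition is associative, and
$$D(s)s=s,\quad D(s)D(t)=D(t)D(s),\quad D(D(s)t)=D(s)D(t),\quad sD(t)=D(st)s.$$

**(R)** $sR(s)=s$, $\ D(R(s))=R(s)$, $\ R(D(s))=D(s)$, $\ R(R(s)t)=R(st)$, and
$$st=su\ \Rightarrow\ R(s)t=R(s)u.$$

**(A)** $E$ is a Boolean algebra in which meet is the product and $A(s)$ is the complement of $D(s)$. Also $0s=s0=0$, $\ sA(t)=A(st)s$, and
$$\alpha s=\alpha t\ \ \&\ \ \beta s=\beta t\ \Rightarrow\ (\alpha\vee\beta)s=(\alpha\vee\beta)t.$$

**(M)** $\wedge$ is a semilattice operation, $\ s(t\wedge u)=st\wedge su$, and $s\wedge t=D(s\wedge t)s$.

**(F)** $\mathrm{Fix}(s)\in E$, $\ \mathrm{Fix}(s)s=\mathrm{Fix}(s)$, and $\alpha s=\alpha\Rightarrow\alpha\le\mathrm{Fix}(s)$.

**(P)** $D(s)(s\sqcup t)=s$ and $A(s)(s\sqcup t)=A(s)t$.

**(O)** $R(s)s^\circ=s^\circ$, $\ ss^\circ\in E$, and $st\in E\Rightarrow R(s)t\le s^\circ$.

**(I)** $D(s)s^\uparrow=ss^\uparrow$ and $A(s)s^\uparrow=A(s)$.

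Here "$u\in E$" is the equation $u=D(u)$. All these laws hold for partial functions, and all except (O) are familiar. For the implication in (O), suppose $st$ is contained in the identity and $y\in\operatorname{ran}s\cap\operatorname{dom}t$. Then every $s$-preimage of $y$ equals $t(y)$, so $s^\circ(y)=t(y)$. The "antirange" axiom of [HJM] will not be needed.

Group (D) defines restriction semigroups. We use its standard consequences: $E$ is a semilattice fixed pointwise by $D$, the relation $\le$ is a partial order, and $D(st)=D(sD(t))\le D(s)$. From $s\beta=D(s\beta)s$ and (R) we get
$$D(s\beta\gamma)=D(s\beta)D(s\gamma),\qquad R(s\beta)=R(s)\beta. \tag{1}$$
For $\alpha\le D(s)$ we have
$$R(\alpha s)\le\beta\iff \alpha s\beta=\alpha s\iff\alpha\le D(s\beta). \tag{2}$$
The first equivalence follows from (1) and $uR(u)=u$. For the second, apply $D$ in one direction and use $s\beta=D(s\beta)s$ in the other.

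### The infinitary rules

Suppose $\uparrow\in\tau$. The *covers* are the sequences $(\gamma_k)_{k\ge1}$ in $E$ generated by two clauses.

- **(C1)** For $s\in S$, the sequence $\big(A(s^\uparrow)\vee A(s^k)\big)_k$ is a cover.
- **(C2)** If $(\gamma_k)$ is a cover and $u\in S$, then $\big(A(u)\vee D(u\gamma_k)\big)_k$ and $\big(A(R(u))\vee R(\gamma_ku)\big)_k$ are covers.

A countable algebra has countably many covers. The rules are
$$(\gamma_ks=\gamma_kt\text{ for all }k)\ \Rightarrow\ s=t,\quad\text{for each cover }(\gamma_k), \tag{$\Omega$}$$
$$(\alpha\le D(s^k)\text{ for all }k\ge1)\ \Rightarrow\ \alpha s^\uparrow=0. \tag{$\omega$}$$

In an algebra of functions, induction on (C1) and (C2) shows that every base point lies in some term of each cover. So $(\Omega)$ is sound. Rule $(\omega)$ is sound because $s^\uparrow$ is undefined wherever the iteration never stops.

**Lemma 3.** Suppose $S$ satisfies $\mathrm{Ax}(\tau)$ and $(\omega)$. If $S$ is finite or $\wedge\in\tau$, then $S$ satisfies $(\Omega)$.

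*Proof.* Call $(\gamma_k)$ *dense* if $\alpha\gamma_k=0$ for all $k$ implies $\alpha=0$. Rule $(\omega)$ makes the covers in (C1) dense. Suppose $(\gamma_k)$ is dense.

If $\alpha$ is disjoint from every $A(u)\vee D(u\gamma_k)$, then $\alpha\le D(u)$ and $R(\alpha u)\gamma_k=0$ for all $k$. Thus $\alpha u=0$, and so $\alpha=0$.

If $\alpha$ is disjoint from every $A(R(u))\vee R(\gamma_ku)$, then $\alpha\le R(u)$ and $\gamma_kD(u\alpha)=0$ for all $k$. Thus $u\alpha=0$, and so $\alpha=R(u\alpha)=0$.

Hence all covers are dense. Now let $(\gamma_k)$ be a cover with $\gamma_ks=\gamma_kt$ for all $k$. If $S$ is finite, finitely many $\gamma_k$ have join $1$, and (A) gives $s=t$. If $\wedge\in\tau$, then $\gamma_k(s\wedge t)=\gamma_ks$, so $D(s)A(s\wedge t)$ is disjoint from every $\gamma_k$. Thus $D(s)\le D(s\wedge t)$, which gives $s=s\wedge t$. By symmetry $s=t$. ∎

**Remark on the finite case.** The arXiv version of [HJM] uses (I) and the rule $\delta s=\delta s\delta\Rightarrow\delta s^\uparrow=\delta s^\uparrow\delta$. The sound law $s^\uparrow A(s)=s^\uparrow$ must be added, since otherwise $\{0,1\}$ with $0^\uparrow=1^\uparrow=1$ is a nonrepresentable model.

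With this addition, the finite clause of their theorem follows from Theorem 1(b). Let $\delta$ be the eventual value of the decreasing sequence $D(s^k)$. Then $D(s\delta)=\delta$, so $\delta s=s\delta=\delta s\delta$. Hence $\delta s^\uparrow=\delta s^\uparrow A(s)\delta=0$, which gives $(\omega)$.

## 3. From algebras to categories

In this section $S$ satisfies $\mathrm{Ax}(\tau)$. If $\uparrow\in\tau$, we also assume that $S$ is countable and satisfies $(\Omega)$.

### Filters

A *filter* is a nonempty, upward closed subset of $E$ that is closed under products. Write $\langle\alpha\rangle$ for the principal filter of $\alpha$. For a filter $\Gamma$ containing $D(s)$, put
$$\Gamma\cdot s=\{\beta:D(s\beta)\in\Gamma\}.$$
This is a filter by (1). It contains $R(s)$, and by (2) it contains $R(\alpha s)$ for every $\alpha\in\Gamma$.

The identity $D(st)=D(sD(t))$ shows that $D(st)\in\Gamma$ exactly when $D(s)\in\Gamma$ and $D(t)\in\Gamma\cdot s$. In that case $\Gamma\cdot(st)=(\Gamma\cdot s)\cdot t$. Also $\Gamma\cdot\alpha=\Gamma$ for $\alpha\in\Gamma$.

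Define a set $U$ of filters as follows.

- If $A\notin\tau$, take all principal filters.
- If $A\in\tau$ and $\uparrow\notin\tau$, take all ultrafilters.
- If $\uparrow\in\tau$, take the ultrafilters that contain a term of every cover.

**Lemma 4.**

1. If $\Gamma\in U$ and $D(s)\in\Gamma$, then $\Gamma\cdot s\in U$.
2. If $\Delta\in U$ and $R(s)\in\Delta$, then $\Delta=\Gamma\cdot s$ for some $\Gamma\in U$ containing $D(s)$.
3. If $s\not\le t$, then some $\Gamma\in U$ contains $D(s)$ and has $\alpha s\ne\alpha t$ for all $\alpha\in\Gamma$.

*Proof.* Suppose $A\notin\tau$. By (2), $\langle\alpha\rangle\cdot s=\langle R(\alpha s)\rangle$, which proves part 1. If $\beta\le R(s)$, then
$$\langle D(s\beta)\rangle\cdot s=\langle R(s\beta)\rangle=\langle\beta\rangle, \tag{3}$$
which proves part 2. For part 3 take $\Gamma=\langle D(s)\rangle$.

Now suppose $A\in\tau$. If $\uparrow\in\tau$, enumerate the covers. Otherwise ignore all references to covers below, and take every $\alpha_i$ to be $D(s)$.

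*Part 1.* We have $D(sA(\beta))=A(s\beta)D(s)$. So $\Gamma\cdot s$ contains exactly one of $\beta$ and $A(\beta)$, and is an ultrafilter. For a cover $(\gamma_k)$, the ultrafilter $\Gamma$ contains some $A(s)\vee D(s\gamma_k)$. It then contains $D(s\gamma_k)$, so $\gamma_k\in\Gamma\cdot s$.

*Part 2.* We construct $D(s)=\alpha_0\ge\alpha_1\ge\cdots$ with $R(\alpha_is)\in\Delta$. Given $\alpha_i$, apply the second construction of (C2) to the $i$th cover and $u=\alpha_is$. Since $\Delta\in U$ contains $R(u)$, some term $\gamma$ of the $i$th cover has $R(\gamma\alpha_is)\in\Delta$. Put $\alpha_{i+1}=\gamma\alpha_i$.

The elements $\alpha_iD(s\beta)$, for $i\ge0$ and $\beta\in\Delta$, are closed under products by (1). They are nonzero because $R(\alpha_is\beta)=R(\alpha_is)\beta\in\Delta$. Extend them to an ultrafilter $\Gamma$. Then $\Gamma\in U$ and $\Gamma\cdot s\supseteq\Delta$. Both are ultrafilters, so they are equal.

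*Part 3.* By (A), $J=\{\alpha:\alpha s=\alpha t\}$ is an ideal. It omits $\alpha_0=D(s)$. Given $\alpha_i\notin J$, rule $(\Omega)$ supplies a term $\gamma$ of the $i$th cover such that $\alpha_{i+1}=\gamma\alpha_i\notin J$. The filter generated by the $\alpha_i$ is disjoint from $J$. Extend it to an ultrafilter disjoint from $J$. This ultrafilter lies in $U$. ∎

### Germs

Let $\Gamma\in U$. Two elements $s,t$ with $D(s),D(t)\in\Gamma$ have the same *germ* at $\Gamma$ if $\alpha s=\alpha t$ for some $\alpha\in\Gamma$. This is an equivalence relation, and we write $[s]_\Gamma$ for the class of $s$. Equivalent elements satisfy $\Gamma\cdot s=\Gamma\cdot t$, because $\alpha D(s\beta)=\alpha D(t\beta)$.

Define a category $C(S)$ with object set $U$, arrows $[s]_\Gamma:\Gamma\to\Gamma\cdot s$, and left-to-right composition
$$[s]_\Gamma[t]_{\Gamma\cdot s}=[st]_\Gamma.$$
To see that this is well defined, suppose $\alpha s=\alpha s'$ and $\beta t=\beta t'$, with $\alpha\in\Gamma$ and $\beta\in\Gamma\cdot s$. Then $\gamma=\alpha D(s\beta)$ lies in $\Gamma$, and
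$$\gamma st=\alpha s\beta t=\alpha s\beta t'=\gamma st'=\gamma s't'.$$
The identity at $\Gamma$ is the common germ of the members of $\Gamma$. Thus $[s]_\Gamma$ is the identity exactly when $\alpha s=\alpha$ for some $\alpha\in\Gamma$.

The category is *left cancellative*, meaning that $ab=ac$ implies $b=c$. Indeed, $\alpha st=\alpha su$ gives $R(\alpha s)t=R(\alpha s)u$, and $R(\alpha s)\in\Gamma\cdot s$.

If $S$ is finite, every object is a principal filter $\langle\alpha\rangle$. The map $[s]\mapsto\alpha s$ identifies the arrows leaving that object with the elements of domain $\alpha$. In particular, **$C(S)$ has at most $|S|$ arrows.**

### Actions give representations

An *action* $X$ of a category consists of disjoint nonempty sets $X_p$, one for each object, and maps $X_p\to X_q$, $x\mapsto x*a$, one for each arrow $a:p\to q$. We require $x*1_p=x$ and $(x*a)*b=x*(ab)$. The action is:

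- *onto* if all these maps are surjective;
- *faithful* if distinct parallel arrows induce distinct maps;
- *free* if $x*a=x*b$ implies $a=b$;
- *semifree* if $x*a=x$ implies that $a$ is an identity;
- *thick* if, for each noninvertible $a:p\to q$, every point of $X_q$ has at least two preimages under $a$.

A free action is faithful and semifree.

**Proposition 5.** Let $X$ be an onto, faithful action of $C(S)$. Assume it is free if $\wedge\in\tau$, semifree if $\mathrm{Fix}\in\tau$, and thick if ${}^\circ\in\tau$. Then $S$ is representable on $\bigcup_\Gamma X_\Gamma$.

*Proof.* For $x\in X_\Gamma$, put $\hat s(x)=x*[s]_\Gamma$ if $D(s)\in\Gamma$. Otherwise leave $\hat s(x)$ undefined.

*Composition, $D$, $A$, $R$ and $\sqcup$.* Composition is preserved by the definition of $C(S)$ and the criterion for $D(st)\in\Gamma$. The map $\hat\alpha$ is the identity on $\bigcup_{\Gamma\ni\alpha}X_\Gamma$, so $D$ and $A$ are preserved. The range of $\hat s$ is contained in $\bigcup_{\Delta\ni R(s)}X_\Delta$. It equals this set by Lemma 4(2), since $X$ is onto. The laws (P) then force $\sqcup$ to be preserved.

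*Injectivity.* If $s\ne t$, we may assume $s\not\le t$. Take $\Gamma$ from Lemma 4(3). Either $D(t)\notin\Gamma$, or $[s]_\Gamma$ and $[t]_\Gamma$ are distinct arrows. In both cases $\hat s$ and $\hat t$ differ on $X_\Gamma$.

*Intersection.* By (M), $\widehat{s\wedge t}\subseteq\hat s\cap\hat t$. Suppose $\hat s(x)=\hat t(x)$ with $x\in X_\Gamma$. Freeness gives $\alpha s=\alpha t$ for some $\alpha\in\Gamma$. Then $\alpha(s\wedge t)=\alpha s$, so $\widehat{s\wedge t}$ is defined at $x$.

*Fixset.* By (F), $\widehat{\mathrm{Fix}(s)}\subseteq\mathrm{Fix}(\hat s)$. Suppose $\hat s(x)=x$ with $x\in X_\Gamma$. Semifreeness gives $\alpha s=\alpha$ for some $\alpha\in\Gamma$, so $\mathrm{Fix}(s)\in\Gamma$.

*Opposite.* Suppose $\widehat{s^\circ}(y)=x$. The first law of (O) says that $y$ has an $\hat s$-preimage. The second says that every such preimage equals $x$. Thus $\widehat{s^\circ}\subseteq(\hat s)^\circ$.

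Conversely, suppose $y\in X_\Delta$ has a unique $\hat s$-preimage $x$, with $x\in X_\Gamma$. By thickness, $[s]_\Gamma$ has an inverse $[u]_\Delta$. So $\alpha su=\alpha$ for some $\alpha\in\Gamma$. We claim that $s\beta=\alpha s\beta$ for some $\beta\in\Delta$.

- If $A\in\tau$, take $\beta=A(R(A(\alpha)s))$. It represents the set of points all of whose $\hat s$-preimages lie in $\operatorname{dom}\hat\alpha$. This set contains $y$, so $\beta\in\Delta$. The required equation holds for the representing functions, and hence in $S$.
- If $A\notin\tau$, write $\Delta=\langle\beta\rangle$. By (3) and surjectivity, $y$ has a preimage in $X_{\langle D(s\beta)\rangle}$. Uniqueness gives $\Gamma=\langle D(s\beta)\rangle$, so $\alpha\ge D(s\beta)$.

It follows that
$$s\beta u=\alpha D(s\beta)su=D(s\beta)\alpha\in E.$$
By (O), $R(s)\beta u\le s^\circ$. The function representing the left side is defined at $y$. Hence so is $\widehat{s^\circ}$.

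*Maximal iterate.* Suppose iteration of $\hat s$ from $x\in X_\Gamma$ stops at $y$. Then (I), by induction on the number of steps, gives $\widehat{s^\uparrow}(x)=y$. If the iteration never stops, then $D(s^k)\in\Gamma$ for all $k$. Since $\Gamma$ contains a term of the cover (C1), it contains $A(s^\uparrow)$. So $\widehat{s^\uparrow}$ is undefined at $x$, as required. ∎

## 4. Three actions

Let $C$ be a small left cancellative category. Let $O(p)$ be the set of arrows leaving $p$, and put $d(p)=|O(p)|$. Each arrow $a:p\to q$ gives an injection
$$\lambda_a:O(q)\to O(p),\qquad b\mapsto ab.$$
If $ab=1_p$, then $aba=a$, so $ba=1_q$. Thus $a$ is invertible exactly when $1_p$ lies in the image of $\lambda_a$. In particular, if $C$ is finite, the endomorphisms of each object $p$ form a group $G_p$.

**Lemma 6 (colourings).** $C$ has an onto, free, thick action. If $C$ is finite and $k=1+\max_p d(p)$, we may take $|X_p|=k!/(k-d(p))!$.

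*Proof.* Take a set $K$ of $k$ colours. If $C$ is infinite, take $K$ of cardinality greater than that of $C$. Let $X_p$ be the set of injections $O(p)\to K$, and define
$$(x*a)(b)=x(ab).$$
This is an action. If $x*a=x*a'$, evaluation at the identity gives $x(a)=x(a')$, so $a=a'$. Thus the action is free.

Let $a:p\to q$ and $y\in X_q$. The prescription $x(ab)=y(b)$ defines an injection on the image of $\lambda_a$. There are enough colours to extend it to $O(p)$, so the action is onto. If $a$ is not invertible, the colour of $1_p$ has not been prescribed, and at least two colours are available for it. So the action is thick. ∎

**Lemma 7 (division).** Let $C$ be finite, with $N$ arrows and $j\ge1$ objects. Then $C$ has an onto, faithful action with $|X_p|\le d(p)+1$ and at most $N+j-1$ points in total.

*Proof.* Let $X_p$ consist of the subsets of $O(p)$ with at most one element, using a separate empty set $\varnothing_p$ for each $p$. Put $T*a=\lambda_a^{-1}(T)$. This is an action because each $\lambda_a$ is injective.

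It is onto, since $\{ab\}*a=\{b\}$ and $\varnothing_p*a=\varnothing_q$. It is faithful, since for $a,a':p\to q$ we have $\{a\}*a'=\{1_q\}$ exactly when $a=a'$. It has $N+j$ points.

To save a point, let $W$ be the set of objects at which $d$ is largest, and delete $\varnothing_p$ for all $p\in W$. An arrow $a$ ending in $W$ starts in $W$ and has $\lambda_a$ bijective. So the remaining points are closed under the action. An arrow from $p\in W$ to $q\notin W$ is not invertible, so it sends $\{1_p\}$ to $\varnothing_q$. Thus the action remains onto and faithful. ∎

**Lemma 8 (transversals).** A finite $C$ has an onto, faithful, semifree action with $|X_p|\le(d(p)+1)3^{d(p)/3}$.

*Proof.* Partition $O(p)$ into the orbits $cG_q$, where $q$ is the target of $c$. Let $Y_p$ be the set of subsets of $O(p)$ that meet each orbit exactly once.

The injection $\lambda_a$ maps each orbit bijectively onto an orbit. So $T*a=\lambda_a^{-1}(T)$ defines an action. It is onto because a choice of representatives for some orbits extends to all orbits.

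If $T\cap G_p=\{h\}$ and $g\in G_p$, then $(T*g)\cap G_p=\{g^{-1}h\}$. Hence the action is semifree.

The number $|Y_p|$ is the product of the orbit sizes. Since $i\le3^{i/3}$ for every positive integer $i$, it is at most $3^{d(p)/3}$. Finally, take the objectwise product with the action of Lemma 7 to obtain faithfulness. ∎

## 5. Proof of Theorem 1

**Parts (a) and (b).** Soundness was noted in Section 2. For completeness, apply Proposition 5 to the action of Lemma 6. Lemma 3 gives the statement about $(\omega)$.

It remains to prove the claim about varieties. By [HJM, Theorem 4.1(2)], the representable $\{;,\wedge,A,R\}$-algebras form a finitely axiomatisable variety. By compactness it has a finite equational basis. We can add $D$, $\mathrm{Fix}$ and $\sqcup$ using the equations $D(s)=A(A(s))$, $\mathrm{Fix}(s)=s\wedge1$ and (P).

For opposite, put $\beta=A\big(R(A(st\wedge1)s)\big)$, and replace the implication in (O) by the equation
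$$R(s)\beta t\le s^\circ. \tag{4}$$
In a representation of the $\{;,\wedge,A,R\}$-reduct, $\beta$ is the set of points all of whose $s$-preimages are fixed by $st$. Hence $s\beta t\in E$, so (O) implies (4). If $st\in E$, then $R(s)\beta t=R(s)t$, so (4) gives back the implication in (O).

**Part (c).** Let $T$ be an irrational rotation of the circle, equipped with Lebesgue probability measure. Consider the partial functions $\bigcup_{i\in\mathbb Z}T^i|_{B_i}$, where the $B_i$ are disjoint Borel sets. They are closed under all our operations.

Restriction to a union of $T$-orbits preserves all the operations, and every null set lies in a null union of orbits. So equality almost everywhere is a congruence. Let $M$ be the quotient, regarded as a $\tau$-algebra.

Given a countable subalgebra of $M$, choose a representative for each element. Each of the countably many entries in its operation tables holds on an invariant conull set. Restricting the representatives to the intersection of these sets gives a representation.

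Suppose $M$ itself has a representation $\theta$. The base is nonempty, and $\theta(T)$ is total because $A(T)=0$. Choose a point $x_0$ and put $x_k=\theta(T)^k(x_0)$.

For each $k\ge0$, partition the circle into finitely many arcs of measure at most $2^{-k-2}$. Identify Borel sets with their identity maps. Finite joins in $E$ are represented by unions, so $x_k\in\operatorname{dom}\theta(\beta_k)$ for one of these arcs $\beta_k$. The set $\beta=\bigcup_k\beta_k$ has measure at most $1/2$, and every $x_k$ lies in $\operatorname{dom}\theta(\beta)$. Therefore $\theta((\beta T)^\uparrow)$ is undefined at $x_0$.

However, $T$ is ergodic, so almost every forward orbit leaves $\beta$. Thus $A((\beta T)^\uparrow)=0$ in $M$, and $\theta((\beta T)^\uparrow)$ is total. This is a contradiction.

Finally, by the downward Löwenheim–Skolem theorem for $L_{\omega_1\omega}$, a sentence false in $M$ is false in some countable subalgebra. So $M$ satisfies every such sentence that holds in all representable algebras. ∎

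## 6. The upper bounds in Theorem 2

The next lemma lets us disregard one object when estimating the size of an action.

**Lemma 9 (pruning).** Let $C$ be a left cancellative category with $N<\infty$ arrows, and let $p$ be an object. Let $X$ be an onto, faithful action with $|X_q|\le B$ for all $q\ne p$, where $B\ge1$. Then $X$ has an onto, faithful subaction with at most $5N^3B$ points, which is free, semifree or thick whenever $X$ is.

*Proof.* If there is an arrow $q\to p$ with $q\neq p$, then $|X_p|\le B$ by surjectivity, and $X$ itself suffices.

Otherwise the arrows into $p$ are exactly the members of $G_p$. Keep $X_q$ for every $q\ne p$. In $X_p$, select:

- one arbitrary point;
- for each $a:p\to q$ with $q\ne p$ and each $y\in X_q$, two preimages of $y$, or one if there is only one;
- for each pair of distinct parallel arrows leaving $p$, a point at which they differ.

Replace $X_p$ by the closure of this selection under $G_p$. The new set has at most $N(1+2NB+N^2)$ points, and $G_p$ permutes it. The result is a subaction with at most $5N^3B$ points. The selection preserves surjectivity, faithfulness and thickness. Freeness and semifreeness pass to every subaction. ∎

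Let $S$ be representable with $|S|\le n$, and let $C=C(S)$ have $N\le n$ arrows. If $C$ is empty, Proposition 5 gives a representation on the empty set, so assume it is not.

**First row.** Lemma 7 and Proposition 5 give a base of at most $2n-1$ points. Suppose $A\in\tau$ and $E$ has $j$ atoms. There are at most $j$ objects, and arrows correspond to elements whose domain is an atom. The $2^j-j$ other elements of $E$ are not of this kind. The base therefore has size at most
$$N+j-1\le n-2^j+2j-1\le n-1.$$

For the remaining bounds, choose $p$ with $d(p)$ largest. Let $m=\max_{q\ne p}d(q)$, with $m=0$ if $p$ is the only object. Then
$$m\le d(p),\qquad m+d(p)\le n.$$

**Second row.** Since $m\le n/2$, Lemmas 8 and 9 and Proposition 5 give a base of size at most $5n^3(n+1)3^{n/6}$.

**All signatures.** Lemmas 6 and 9 and Proposition 5 give a base of size at most $5n^3\,k!/(k-m)!$, where $k=d(p)+1$. This expression is nondecreasing in $k$, so we may increase $k$ until $k+m=n+1$.

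Put $\nu=(n+1)/2$ and $r=k-m$. Then $k=\nu+r/2$ and $1\le r\le2\nu$. Let $\psi(t)=t\ln t-t$. Taylor's theorem gives
$$\psi(k)\le\psi(\nu)+\frac r2\ln\nu+\frac{r^2}{8\nu}.$$
By Stirling's formula,
$$\ln\frac{k!}{r!}\le\psi(\nu)+\left[r\ln\frac{e\sqrt\nu}{r}+\frac{r^2}{8\nu}\right]+O(\log n).$$

The first term in the bracket is always at most $\sqrt\nu$. If $r\le e^2\sqrt\nu$, the second term is at most $e^4/8$. If $r>e^2\sqrt\nu$, the whole bracket is at most $-r+r/4<0$. Hence
$$\ln\frac{k!}{r!}\le\psi(\nu)+\sqrt\nu+O(\log n)=\ln\Phi(n)+O(\log n).$$
This proves $b_\tau(n)\le n^{O(1)}\Phi(n)$.

**Signatures with $\sqcup$.** Let $\alpha,\beta$ be distinct atoms of $E$. If $D(s)=\alpha$ and $D(t)=\beta$, then $\alpha(s\sqcup t)=s$ and $\beta(s\sqcup t)=t$. So different such pairs $(s,t)$ give different elements. It follows that $m\,d(p)\le n$, and hence $m\le\sqrt n$.

The two constructions above now give bases of size at most $5n^3(n+1)3^{\sqrt n/3}$ and $5n^3(n+1)^{\sqrt n}$ respectively. This proves all the upper bounds.

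## 7. The lower bounds in Theorem 2

**First row.** Take the regular action of a cyclic group of prime order $\ell$, together with the empty function. This algebra has $\ell+1$ elements and is closed under all our operations. In any representation, a generator is a permutation of order $\ell$ of its domain. So the base has at least $\ell$ points. Bertrand's postulate then gives $b_\tau(n)=\Omega(n)$.

### A family of algebras

Let $G$ be a finite group, and let $Q\subseteq P$ be finite free right $G$-sets. Let $H$ be a set of $G$-equivariant injections $Q\to P$ that contains the inclusion $\iota$.

Form a category with three objects $p,q,v$. Its arrows are $1_p$, $1_q$, and disjoint copies of
$$H:p\to q,\qquad Q:q\to v,\qquad P:p\to v,\qquad G:v\to v.$$
Composition is given by $hc=h(c)$ for $h\in H$ and $c\in Q$, and by the right actions of $G$. Equivariance gives associativity. Injectivity of the maps in $H$ and freeness of the $G$-sets give left cancellation.

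Use Lemma 6 to regard the arrows as partial functions on $X_p\cup X_q\cup X_v$. We define two algebras.

Let $S$ consist of the arrows and the identity maps on the eight unions of $X_p,X_q,X_v$. Then
$$|S|=|P|+|Q|+|H|+|G|+7.$$
Because the action is onto, free and thick, $S$ is closed under $;,D,R,A,\wedge,\mathrm{Fix},{}^\circ$. In particular, distinct arrows have empty intersection, and a noninvertible arrow has empty opposite.

Let $S^+\supseteq S$ consist of all partial functions whose restriction to each of $X_p,X_q,X_v$ is empty or an arrow. Then
$$|S^+|=(|P|+|H|+2)(|Q|+2)(|G|+1).$$
This set is closed under all nine operations. For $\uparrow$, all points of one of the three sets follow the same sequence of arrows under iteration. For opposite, a point has a unique preimage exactly when just one constituent arrow ends at its object and that arrow is invertible. The other operations are immediate.

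### Profiles

Let $\theta$ be any representation of $S$ for $\{;,D,R,\mathrm{Fix}\}$ or for $\{;,D,R,\wedge\}$. Write $0$ for the empty function in $S$.

We may assume $\theta(0)=\varnothing$. Indeed, $\theta(0)$ is the identity on some set $Z$. The equations $0s=s0=0$ show that every $\theta(s)$ fixes $Z$ pointwise and sends no other point into $Z$. So $Z$ can be deleted.

Let $Y=\operatorname{dom}\theta(1_q)$, which is nonempty. The *profile* of $y\in Y$ is the function on $Q$ given by $\pi_y(c)=\theta(c)(y)$. The base has at least as many points as there are profiles.

Since $R(\iota)=1_q$, each $y\in Y$ equals $\theta(\iota)(z)$ for some $z$. Define $\rho(c)=\theta(c)(z)$ for $c\in P$. For $h\in H$, the profile of $\theta(h)(z)$ is $\rho\circ h$. This proves:

> **(∗)** Every profile $\pi$ extends to a function $\rho$ on $P$ such that $\rho\circ h$ is a profile for all $h\in H$. If $\theta$ preserves $\wedge$, then $\rho$ is injective.

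The last sentence holds because distinct arrows in $P$ have intersection $0$. By (∗), the set of profiles is closed under precomposition with the group generated by those $h\in H$ that permute $Q$.

### Fixset

Take $G$ cyclic of order 3 and $P=Q=\{1,\dots,k\}\times G$, with $k\ge2$. Let $H$ consist of $\iota$, the cyclic shift of the first coordinate, and the map that multiplies $\{1\}\times G$ by a generator of $G$ and fixes everything else. Then $|S|=6k+13$ and $|S^+|=O(k^2)$.

The group generated by $H$ contains all $3^k$ maps $(i,g)\mapsto(i,g_ig)$, where $g_1,\dots,g_k\in G$. Suppose $\theta$ preserves $\mathrm{Fix}$. Then $\theta(g)$ has no fixed point for $g\ne1$. So for any profile $\pi$ and any $i$, the three values
$$\pi(i,g)=\theta(g)(\pi(i,1)),\qquad g\in G,$$
are distinct. Precomposing $\pi$ with the $3^k$ maps therefore gives $3^k$ distinct profiles.

Using $S$, we obtain $b_\tau(n)=\Omega(3^{n/6})$ in the first column. A representation of $S^+$ restricts to one of $S$, so we obtain $b_\tau(n)\ge2^{\Omega(\sqrt n)}$ in the second column.

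### Intersection

Take $G$ trivial, $Q=\{1,\dots,m\}$ and $P=\{1,\dots,m+r\}$, where $m\ge3$ and $1\le r\le m$. Let $H$ consist of $\iota$, the cycle $(1\,2\cdots m)$, the transposition $(1\,2)$, and the injection
$$\eta(i)=\begin{cases}m+i,&i\le r,\\ i,&i>r.\end{cases}$$
Then $|S|=2m+r+12$ and $|S^+|=O(m^2)$.

Suppose $\theta$ preserves $\wedge$. By (∗), profiles are injective, and they are closed under all permutations of $Q$. So any set that is the image of a profile is the image of $m!$ profiles.

Fix one such image $W$, and let $V\subseteq W$ have $r$ elements. Choose a profile $\pi$ with image $W$ and $\pi(\{1,\dots,r\})=V$. Extend it to $\rho$ as in (∗). Since $\rho$ is injective, the image of the profile $\rho\circ\eta$ meets $W$ in exactly $W\setminus V$. Different sets $V$ therefore give different images. Hence the base has at least
$$m!\binom mr$$
points.

Applied to $S^+$, this gives $b_\tau(n)\ge2^{\Omega(\sqrt n\log n)}$ in the second column.

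For the first column, let $n$ be large and put
$$\nu=n/2,\qquad r=\lfloor\sqrt\nu\rfloor,\qquad m=\lfloor(n-r-12)/2\rfloor.$$
Then $|S|\le n$ and $m=\nu-r/2+O(1)$. Since $r^2/\nu\le1$, Stirling's formula gives
$$\ln m!=\psi(\nu)-\frac r2\ln\nu+O(\log n),$$
$$\ln\binom mr=r\ln\nu-\ln r!+O(1)=\frac r2\ln\nu+\sqrt\nu+O(\log n).$$
The sum is $\psi(\nu)+\sqrt\nu+O(\log n)=\ln\Phi(n)+O(\log n)$. This matches the upper bound and completes the proof of Theorem 2. ∎

## References

- **[HJM]** R. Hirsch, M. Jackson and Sz. Mikulás, *The algebra of functions with antidomain and range*, J. Pure Appl. Algebra 220 (2016). Theorem numbers refer to the 2014 arXiv version.
- **[JS]** M. Jackson and T. Stokes, *Partial maps with domain and range: extending Schein's representation*, Comm. Algebra 37 (2009).
- **[M]** B. McLean, *A categorical duality for algebras of partial functions*, J. Pure Appl. Algebra 225 (2021).
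- **[MM]** B. McLean and Sz. Mikulás, *The finite representation property for composition, intersection, domain and range*, Internat. J. Algebra Comput. 26 (2016).
- **[S]** B. M. Schein, *Restrictively multiplicative algebras of transformations*, Izv. Vyssh. Uchebn. Zaved. Mat. (1970).
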